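\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathfrak h}
\newcommand{\cR}{\mathcal R}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\title[Ruijsenaars operators as transfer matrices]
{Ruijsenaars operators as transfer matrices: a~short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Felder and Varchenko identified the Ruijsenaars operators with the
transfer matrices of exterior and symmetric powers of the vector
representation of the elliptic quantum group of $gl_N$. We give a short
proof of their theorem. When read off at a suitable tensor, each
coefficient of each transfer matrix is a single telescoping product. The
argument treats all the operators at once and determines the scalar
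factors.
\end{abstract}
\maketitle

\section{Introduction}
The elliptic Ruijsenaars model \cite{R} is a system of $N$ commuting
difference operators $M_1,\dots,M_N$ in $N$ variables. For a
non-negative integer coupling constant $\ell$, Felder and Varchenko
\cite{FV} obtained it from the elliptic quantum group of $gl_N$. They
constructed the exterior and symmetric powers of the vector
representation $V$, and proved that the transfer matrix $T_m(z)$ with
auxiliary space $\wedge^mV(z)$ and quantum space $S^{N\ell}V(0)$ is a
non-zero scalar multiple of $M_m$.

Their proof has three stages. First they introduce fusion operators,
whose images and kernels are found by a diagram calculus and a dimension
count in the classical limit. Next they compute $T_1(z)$, using a fusion
operator to pass to the opposite coproduct. Finally they identify the
higher $T_m(z)$ indirectly. Commutativity with $M_1$, and then with
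$M_{N-1}M_N^{-1}$, gives difference equations for the coefficients, and a
periodicity argument shows that these determine $T_m(z)$ up to a factor,
which is not computed.

In this paper we compute all the $T_m(z)$ directly. The coefficient of the
shift in the variables $\lambda_i$, $i\in I$, is the number by which a
certain operator multiplies a symmetric tensor. It can therefore be read
off at any monomial of that tensor. We choose a monomial in which the
indices belonging to $I$ come first. Conservation of weight then leaves
only one term, and this term telescopes. We need no fusion operators, no
limits, no commutativity and no determinant identity. The one result
quoted in the proof is the Yang--Baxter equation for the fundamental
$R$-matrix, and it serves only to construct the modules and their
$R$-matrices. We obtain in this way Theorems 3.5, 4.1 and 5.2 of
\cite{FV}, the last one with an explicit factor.

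Several earlier works are close to this one. Hasegawa \cite{H} obtained
all the $M_m$, for arbitrary coupling and with explicit factors, from an
$L$-operator for Belavin's $R$-matrix. His calculation rests on the
vertex-IRF correspondence and on a deformation of the Frobenius
determinant formula; see \cite{GR} for a recent determinantal
construction. Etingof and Varchenko \cite[Corollary 9.2]{EV} derived the
trigonometric case of the theorem from their theory of traces of
intertwiners. Billey \cite{B} used the case $m=1$ to carry out the nested
Bethe ansatz.

Our tools also have precedents. The freedom to evaluate a fused matrix
element at any representative is part of the fusion procedure
\cite{KRS,JKMO}. Building symmetric and exterior powers from conditions on
two adjacent factors is usual for quantum groups; see \cite{Ha} for
elliptic exterior algebras and minors. Lemmas \ref{ldiag} and \ref{lone}
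are of the same nature as the triangularity of principal quantum minors
which underlies Gelfand--Tsetlin bases; see \cite{K} for the elliptic
case. For $m=1$ and the opposite coproduct, a reduction to diagonal
entries of the $R$-matrix already occurs in \cite[Section 4]{FV}. The
point made here is that triangularity, applied to a linear form on the
symmetric power, proves the whole theorem.

\section{The elliptic quantum group and its $R$-matrices}\label{Sdef}
This section fixes the notation, which is that of \cite{FV}. Let $V=\C^N$,
with basis $e_1,\dots,e_N$, and let $\h$ be the algebra of diagonal
matrices. The weight of $e_i$ is $\omega_i\in\h^*$. For
$\lambda=\sum\lambda_i\omega_i$ we write
$\lambda_{ij}=\lambda_i-\lambda_j$. Let $\mathrm{Im}\,\tau>0$, and let
$\theta$ be the odd Jacobi theta function, whose zeros form the lattice
$\Z+\tau\Z$. We fix $\gamma\in\C$ with $2\gamma\notin\Z+\tau\Z$. All
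identities below are between meromorphic functions of $\lambda$ and of the
spectral parameters.

The fundamental $R$-matrix $R(z,\lambda)\in\End(V\otimes V)$ fixes the
vectors $e_i\otimes e_i$, and for $i\neq j$
\[
R(z,\lambda)\,e_i\otimes e_j=\alpha(z,\lambda_{ij})\,e_i\otimes e_j
+\beta(z,\lambda_{ji})\,e_j\otimes e_i,
\]
where
\[
\alpha(z,x)=\frac{\theta(z)\theta(x+\gamma)}{\theta(z-\gamma)\theta(x)},
\qquad
\beta(z,x)=-\frac{\theta(z+x)\theta(\gamma)}{\theta(z-\gamma)\theta(x)}.
\]
It satisfies the dynamical Yang--Baxter equation
\begin{multline}\label{YB}
R(z_1-z_2,\lambda-\gamma h^{(3)})^{(12)}R(z_1-z_3,\lambda)^{(13)}
R(z_2-z_3,\lambda-\gamma h^{(1)})^{(23)}\\
=R(z_2-z_3,\lambda)^{(23)}R(z_1-z_3,\lambda-\gamma h^{(2)})^{(13)}
R(z_1-z_2,\lambda)^{(12)}
\end{multline}
and has inverse $R(-z,\lambda)^{(21)}$; see \cite{F}, and
\cite[Section 2.1]{FRV} for this normalization. Superscripts indicate the
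factors acted upon, and $h^{(a)}$ stands for the weight of the $a$th
factor.

A module over the elliptic quantum group $E$ is a finite-dimensional
diagonalizable $\h$-module $W$ together with a meromorphic function
$L_W(z,\lambda)\in\End_\h(V\otimes W)$, such that \eqref{YB} holds with
$L_W(z_i,\cdot)^{(i3)}$ in place of $R(z_i-z_3,\cdot)^{(i3)}$, $i=1,2$.
The vector representation $V(w)$ has $L$-operator $R(z-w,\lambda)$, and
tensor products are defined by
\[
L_{W\otimes W'}(z,\lambda)=L_W(z,\lambda-\gamma h^{(3)})^{(12)}
L_{W'}(z,\lambda)^{(13)}.
\]
A morphism is a meromorphic function $\phi(\lambda)\in\Hom_\h(W,W')$ with
\begin{equation}\label{mor}
\phi(\lambda)^{(2)}L_W(z,\lambda)
=L_{W'}(z,\lambda)\,\phi(\lambda-\gamma h^{(1)})^{(2)}.
\end{equation}

Let $X=V(z_1)\otimes\dots\otimes V(z_m)$ and
$Y=V(w_1)\otimes\dots\otimes V(w_n)$, with factors labelled $1,\dots,m$
and $\bar1,\dots,\bar n$. Denote the flip by $P$. By \eqref{YB}, two
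adjacent vector representations in a tensor product are exchanged by the
morphism $RP$, with $\lambda$ shifted by $-\gamma$ times the weight of the
factors to their right. Moving the factors of $X$ one by one through $Y$
gives a morphism $\cR_{X,Y}(\lambda)P\colon Y\otimes X\to X\otimes Y$, and
$\cR_{X,Y}$ is the $R$-matrix of $X$ and $Y$. Explicitly, put
\[
R_{ab}=R\Bigl(z_a-w_b,\ \lambda-\gamma\sum_{c>a}h^{(c)}
-\gamma\sum_{d>b}h^{(\bar d)}\Bigr)^{(a\bar b)}.
\]
Then
\begin{align}
\cR_{X,Y}(\lambda)
&=(R_{m1}\cdots R_{mn})\cdots(R_{11}\cdots R_{1n})\label{rows}\\
&=(R_{m1}\cdots R_{11})\cdots(R_{mn}\cdots R_{1n}).\label{cols}
\end{align}
The two products differ only in the order of the pairs $R_{ab}$, $R_{cd}$
with $a<c$ and $b<d$. Such a pair commutes, because $R_{cd}$ conserves
$h^{(c)}+h^{(\bar d)}$ and does not involve the factors $a$, $\bar b$.
Like its factors, $\cR_{X,Y}$ is generically invertible.

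\medskip
\noindent{\it Remark.} The order of the factors is dictated by the
definitions of tensor product and morphism. It gives
$\cR_{V(z),Y}(\lambda)=L_Y(z,\lambda)$, as required in \cite{FV}. The
recursion printed in the Appendix of \cite{FV}, and the expansion of
$T_m(z)$ in its Section 5, list the factors differently and should be read
in accordance with \eqref{rows}; compare \cite[(2.5)]{FRV}.

\section{Symmetric and exterior powers}
Let $K_b\subset V^{\otimes n}$, $1\le b<n$, be the space of tensors fixed
by the flip of the factors $b$ and $b+1$. The space $S^nV$ of symmetric
tensors and the kernel $J_n$ of the projection
$V^{\otimes n}\to\wedge^nV$ are
\begin{equation}\label{SJ}
S^nV=\bigcap_bK_b,\qquad J_n=\sum_bK_b.
\end{equation}
Put $V^{\otimes n}(w)=V(w)\otimes V(w+\gamma)\otimes\dots\otimes
V(w+(n-1)\gamma)$.

\begin{proposition}\label{pfus}
Let $X=V^{\otimes m}(z)$ and $Y=V^{\otimes n}(w)$. Then
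$\cR_{X,Y}(\lambda)$ preserves $X\otimes S^nV$, $X\otimes J_n$,
$S^mV\otimes Y$ and $J_m\otimes Y$.
\end{proposition}

\begin{proof}
Since $\theta$ is odd, we have for $i\ne j$
\[
R(-\gamma,\lambda)\,e_i\otimes e_j
=\frac{\theta(\gamma)\theta(\lambda_{ij}+\gamma)}
{\theta(2\gamma)\theta(\lambda_{ij})}\,(e_i\otimes e_j+e_j\otimes e_i).
\]
So the image of $R(-\gamma,\lambda)$ is $S^2V$ for generic $\lambda$.
Setting $z_3=z_2+\gamma$, respectively $z_2=z_1+\gamma$, in \eqref{YB}, we
see that
\begin{align*}
R(u,\lambda-\gamma h^{(3)})^{(12)}R(u-\gamma,\lambda)^{(13)}
&\quad\text{preserves }V\otimes S^2V,\\
R(u+\gamma,\lambda)^{(23)}R(u,\lambda-\gamma h^{(2)})^{(13)}
&\quad\text{preserves }S^2V\otimes V.
\end{align*}
Fix $b$. By the first statement, the adjacent pairs $R_{ab}R_{a,b+1}$ in
\eqref{rows} preserve $X\otimes K_b$. So do the remaining $R$-matrices,
which involve the factors $b$ and $b+1$ of $Y$ at most through the sum of
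their weights. In the same way the second statement, applied to the pairs
$R_{a+1,b}R_{ab}$ in \eqref{cols} with $a$ fixed, shows that $K_a\otimes Y$
is preserved. Now use \eqref{SJ}.
\end{proof}

For $m=1$ the proposition says that $S^nV$ and $J_n$ are $E$-submodules of
$V^{\otimes n}(w)$. This defines the $E$-modules $S^nV(w)$ and
$\wedge^nV(w)=V^{\otimes n}(w)/J_n$. For general $m$ it shows that
$\cR_{X,Y}$ induces an operator on $\wedge^mV\otimes V^{\otimes n}$ which
preserves $\wedge^mV\otimes S^nV$. The restriction is the $R$-matrix
$\cR_{\wedge^mV(z),S^nV(w)}$.

\section{The Ruijsenaars operators}
For $I=\{i_1<\dots<i_m\}\subset\{1,\dots,N\}$, put
\[
e_I=e_{i_1}\wedge\dots\wedge e_{i_m},\qquad
\omega_I=\sum_{i\in I}\omega_i,\qquad
\Gamma_If(\lambda)=f(\lambda-\gamma\omega_I).
\]
The Ruijsenaars operators with coupling constant $\ell\in\Z_{\ge0}$ are
\[
M_m=\sum_{|I|=m}\ \prod_{i\in I,\,k\notin I}
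\frac{\theta(\lambda_{ik}+\ell\gamma)}{\theta(\lambda_{ik})}\ \Gamma_I,
\qquad m=1,\dots,N.
\]

Let $n=N\ell$. As $R$ depends on $\lambda$ only through the
$\lambda_{ij}$, multiples of $\omega_1+\dots+\omega_N$ count as weight
zero. The zero weight space of $S^nV$ is then the line $\C e$, where $e$
is the sum of the monomials $e_{k_1}\otimes\dots\otimes e_{k_n}$ that
contain every index $\ell$ times. The weight spaces of $\wedge^mV$ are the
lines $\C e_I$. So the transfer matrix with auxiliary space
$\wedge^mV(z)$ and quantum space $S^nV(0)$, acting on functions with
values in $\C e\simeq\C$, is
\[
T_m(z)=\sum_{|I|=m}A_I(z,\lambda)\,\Gamma_I,
\]
where $A_I(z,\lambda)\,e_I\otimes e$ is the component of
$\cR_{\wedge^mV(z),S^nV(0)}(\lambda)\,e_I\otimes e$ in $e_I\otimes S^nV$.

\begin{thm}\label{main}
For $m=1,\dots,N$ we have $T_m(z)=g_m(z)M_m$, where
\[
g_m(z)=\frac{\theta(z-m\ell\gamma)}{\theta(z)}
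\prod_{s=0}^{m-1}\frac{\theta(z+s\gamma)}{\theta(z+s\gamma-N\ell\gamma)}.
\]
In particular $g_1(z)=\theta(z-\ell\gamma)/\theta(z-N\ell\gamma)$.
\end{thm}

Fix a subset $I$ with $m$ elements. We first treat a single quantum factor.
Let $\rho(u,\lambda)$ be the operator on $\wedge^mV\otimes V$ induced by
$\cR_{V^{\otimes m}(u),V(0)}(\lambda)=R_{m1}\cdots R_{11}$. Put
$\epsilon_k=0$ if $k\in I$, and $\epsilon_k=1$ otherwise.

\begin{lemma}\label{ldiag}
The diagonal entry of $\rho(u,\lambda)$ at $e_I\otimes e_k$ is
\[
d_k(u,\lambda)=\frac{\theta(u+(m-1)\gamma)}{\theta(u-\epsilon_k\gamma)}
\prod_{i\in I,\,i\neq k}
\frac{\theta(\lambda_{ik}+\gamma)}{\theta(\lambda_{ik})}.
\]
\end{lemma}

\begin{proof}
Enumerate $I$ as $i_1,\dots,i_m$, with $i_1=k$ if $k\in I$; the sign of
$e_I$ does not affect a diagonal entry. Apply $R_{11},\dots,R_{m1}$ in
turn to $e_{i_1}\otimes\dots\otimes e_{i_m}\otimes e_k$. In a term
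containing a factor $\beta$, the first such factor puts $e_k$ into one of
the first $m$ places, where it stays. The resulting wedge product is not
$\pm e_I$: it contains $e_k$ if $k\notin I$, and it contains $e_k$ twice
if $k\in I$. Only the term without $\beta$ remains, and it equals
\[
\prod_{a:\,i_a\ne k}\alpha\bigl(u+(a-1)\gamma,\lambda_{i_ak}\bigr).
\]
The shifts of $\lambda$ have no effect here, since $i_c\ne i_a,k$ for
$c>a$. The factors depending on $u$ telescope to the stated ratio.
\end{proof}

Choose a monomial $v=e_{k_1}\otimes\dots\otimes e_{k_n}$ of $e$ in which
the elements of $I$ come first. Thus $k_b\in I$ if and only if $b\le p$,
where $p=m\ell$. Put $\lambda^b=\lambda-\gamma\sum_{d>b}\omega_{k_d}$ for
$0\le b\le n$.

\begin{lemma}\label{lone}
$\displaystyle A_I(z,\lambda)=\prod_{b=1}^n
d_{k_b}\bigl(z-(b-1)\gamma,\lambda^b\bigr)$.
\end{lemma}

\begin{proof}
The monomial $v$ occurs in $e$ with coefficient one. Hence, by
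\eqref{cols}, $A_I$ is the coefficient of $e_I\otimes v$ in
$\rho_1\cdots\rho_n\,(e_I\otimes e)$, where
\[
\rho_b=\rho\Bigl(z-(b-1)\gamma,\
\lambda-\gamma\sum_{d>b}h^{(\bar d)}\Bigr)
\]
acts on $\wedge^mV$ and on the factor $\bar b$. This coefficient is a sum
over the monomials $e_{l_1}\otimes\dots\otimes e_{l_n}$ of $e$ and over the
sequences of $m$-element sets $I=I_n,I_{n-1},\dots,I_0=I$. In each term,
$\rho_b$ contributes its entry from $e_{I_b}\otimes e_{l_b}$ to
$e_{I_{b-1}}\otimes e_{k_b}$. Its dynamical argument is $\lambda^b$, since
the factors $\bar d$ with $d>b$ already have their final values when
$\rho_b$ acts.

In a non-zero term, conservation of weight gives
\[
\omega_{I_b}+\omega_{l_b}=\omega_{I_{b-1}}+\omega_{k_b},
\qquad\text{so that}\qquad I_b\subset I_{b-1}\cup\{k_b\}.
\]
For $b\le p$ it follows that $I_b\subset I\cup\{k_1,\dots,k_b\}=I$. For
$b\ge p$ it follows that $I\subset I_b\cup\{k_{b+1},\dots,k_n\}$, and
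hence that $I\subset I_b$. As $|I_b|=|I|$, we get $I_b=I$, and then
$l_b=k_b$, for all $b$. So there is a single term, the product of the
diagonal entries.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We insert Lemma \ref{ldiag} into Lemma \ref{lone} and sort the factors into
three groups.

(a) {\it The factors depending on $\lambda$, with $b\le p$.} Let
$\Delta(\lambda)$ be the product of the $\theta(\lambda_{ij})$ over
$i<j$ in $I$. Since $\theta$ is odd and
$\lambda^{b-1}=\lambda^b-\gamma\omega_{k_b}$, the $b$th factor is
$\Delta(\lambda^{b-1})/\Delta(\lambda^b)$. The product is
$\Delta(\lambda^0)/\Delta(\lambda^p)$. It equals $1$, because
$\lambda^0=\lambda^p-\ell\gamma\omega_I$.

(b) {\it The factors depending on $\lambda$, with $b>p$.} Here
$\lambda^b_i=\lambda_i$ for $i\in I$. At the $\ell$ places where $k_b$
equals a given $k\notin I$, the coordinate $\lambda^b_k$ takes the values
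$\lambda_k-s\gamma$, $0\le s<\ell$. The product is
\[
\prod_{i\in I,\,k\notin I}\ \prod_{s=0}^{\ell-1}
\frac{\theta(\lambda_{ik}+(s+1)\gamma)}{\theta(\lambda_{ik}+s\gamma)}
=\prod_{i\in I,\,k\notin I}
\frac{\theta(\lambda_{ik}+\ell\gamma)}{\theta(\lambda_{ik})},
\]
which is the coefficient of $\Gamma_I$ in $M_m$.

(c) {\it The factors depending on $z$.} Their product is
\[
\prod_{b=1}^{p}\frac{\theta(z-b\gamma)}{\theta(z-(b-1)\gamma)}\
\prod_{b=1}^{n}\frac{\theta(z+(m-b)\gamma)}{\theta(z-b\gamma)},
\]
which telescopes to $g_m(z)$.
\end{proof}

\section{Conclusions}
The identification of $T_m(z)$ with $M_m$ rests on two properties of the
fundamental $R$-matrix. Its image at $z=-\gamma$ is $S^2V$, which together
with the Yang--Baxter equation produces the modules. It conserves weight,
which reduces each coefficient of the transfer matrix to a product of
functions $\alpha$. The value of $\beta$ does not enter this second step.
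The commutativity of the Ruijsenaars operators with integer coupling is a
consequence of the theorem, as recalled in the Appendix.

\appendix
\section{Commuting transfer matrices}
The following standard argument (cf.\ the Appendix of \cite{FV}) is not
used above. We include it so that the application to commutativity is
complete.

\begin{proposition}
The operators $T_m(z)$ and $T_{m'}(z')$ commute. Hence so do $M_m$ and
$M_{m'}$.
\end{proposition}

\begin{proof}
Let $X$, $Y$, $Z$ be tensor products of vector representations. By
\eqref{rows}, $\cR_{X,Z\otimes Y}$ is a product of $L$-operators of
$Z\otimes Y$. Moving the morphism $\cR_{Y,Z}P$ through them with
\eqref{mor} gives
\begin{multline*}
\cR_{X,Y}(\lambda-\gamma h^{(3)})^{(12)}\,\cR_{X,Z}(\lambda)^{(13)}\,
\cR_{Y,Z}(\lambda-\gamma h^{(1)})^{(23)}\\
=\cR_{Y,Z}(\lambda)^{(23)}\,\cR_{X,Z}(\lambda-\gamma h^{(2)})^{(13)}\,
\cR_{X,Y}(\lambda)^{(12)}.
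\end{multline*}
By Proposition \ref{pfus} this identity passes to $X=\wedge^mV(z)$,
$Y=\wedge^{m'}V(z')$ and $Z=S^{N\ell}V(0)$. Take its diagonal block on
$(X\otimes Y)[\mu]\otimes\C e$, where $[\mu]$ denotes the subspace of
weight $\mu$. On this block the two factors $\cR_{X,Y}$ are equal, and they
are generically invertible. So the blocks of the two remaining products
have the same trace:
\[
\sum A_I(z,\lambda)A_{I'}(z',\lambda-\gamma\omega_I)
=\sum A_{I'}(z',\lambda)A_I(z,\lambda-\gamma\omega_{I'}).
\]
The sums are over $|I|=m$, $|I'|=m'$ with $\omega_I+\omega_{I'}=\mu$. They
are the coefficients of the shift by $-\gamma\mu$ in $T_m(z)T_{m'}(z')$
and in $T_{m'}(z')T_m(z)$. The last claim follows from Theorem \ref{main},
since $g_m$ and $g_{m'}$ are not identically zero.
\end{proof}

\end{document}
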